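\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^{n}}
\newcommand{\A}{\mathcal A}
\newcommand{\Ma}{\mathcal M}
\newcommand{\Da}{\mathcal D}
\newcommand{\HT}{\mathcal H}
\newcommand{\Hps}{\mathcal H^{s,p}_{FIO}(\Rn)}
\newcommand{\En}{\mathsf H}
\newcommand{\E}{\mathbb E}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Spherical maximal functions without decoupling]{Spherical maximal functions on Hardy spaces for Fourier integral operators, without decoupling}
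\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghosh, Liu, Rozendaal and Song bounded the spherical maximal function with radii in $[1,2]$ from a Hardy space for Fourier integral operators to $L^{p}(\Rn)$, with a Sobolev exponent that is optimal up to the endpoint for $p\leq 2$ and $p\geq\frac{2(n+1)}{n-1}$. Their proof rests on the Bourgain--Demeter decoupling theorem and the calculus of Fourier integral operators. We give a short, self-contained proof of the whole theorem, for all $n\geq2$, that uses neither. Decoupling is replaced by an entropy inequality, which expresses that a light ray is determined by its positions at two times.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and let $\sigma$ be surface measure on $S^{n-1}$. For continuous $f$ on $\Rn$, write
\[
\A_{t}f(x):=\int_{S^{n-1}}f(x-ty)\ud\sigma(y),\qquad \Ma f(x):=\sup_{1\leq t\leq2}|\A_{t}f(x)|.
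\]
This note gives an elementary proof of the bounds for $\Ma$ that were found in \cite{GLRS}.

\subsection{Main results}

Put $p_{c}:=\frac{2(n+1)}{n-1}$ and
\[
d(p):=\begin{cases}
\frac{n-1}{2}(\frac1p-\frac12)&\text{for }1\leq p\leq2,\\
0&\text{for }2\leq p\leq p_{c},\\
\frac{n-1}{2}(\frac12-\frac1p)-\frac1p&\text{for }p_{c}\leq p\leq\infty.
\end{cases}
\]
The spaces $\Hps$ are recalled in Definition \ref{def:H}. We will prove the following theorem of Ghosh, Liu, Rozendaal and Song \cite[Theorem 1.1]{GLRS}.

\begin{theorem}\label{thm:main}
If $1\leq p<\infty$ and $s>d(p)+\frac1p-\frac{n-1}{2}$, then
\begin{equation}\label{eq:main}
\|\Ma f\|_{L^{p}(\Rn)}\lesssim\|f\|_{\Hps}
\end{equation}
for all $f\in C(\Rn)\cap\Hps$. For $p\in[1,2]\cup[p_{c},\infty)$, the validity of \eqref{eq:main} for all Schwartz functions forces $s\geq d(p)+\frac1p-\frac{n-1}{2}$.
\end{theorem}

The companion result for the half-wave group follows as well; see Remark \ref{rem:wave}.

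\subsection{Previous work}

The $L^{p}$ theory of spherical maximal functions is due to Stein \cite{Stein76} and Bourgain \cite{Bou86}, and its link with local smoothing was developed in \cite{MSS}. The Hardy spaces for Fourier integral operators come from \cite{Smith,HPR}.

In \cite{GLRS}, the bound \eqref{eq:main} is deduced from a local smoothing estimate of Rozendaal \cite{Roz}. That estimate is in turn derived from the $\ell^{p}$ decoupling inequality for the cone, which was introduced by Wolff \cite{Wolff} and obtained in the full range by Bourgain and Demeter \cite{BD}. The proof in \cite{BD} needs the multilinear theory of \cite{BCT}, the linear-to-multilinear reduction of \cite{BG}, an induction on the dimension, and a passage from the paraboloid to the cone. Other proofs are known for the parabola, such as \cite{GMW,CDW}; these are planar arguments.

OpenAI has announced a proof of the local smoothing conjecture, based on a quaternionic Monge--Amp\`ere equation \cite{OpenAI} (see \cite{Wang} for an exposition). That theorem concerns data in $W^{s,p}(\Rn)$. For $p\geq p_{c}$ the estimate needed here is strictly stronger, as explained in \cite{Roz}.

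\subsection{Discussion of the results}

Neither Theorem \ref{thm:main} nor the intermediate Theorem \ref{thm:smoothing}, which is Rozendaal's estimate on one dyadic annulus, is a new statement. Our contribution is a direct proof of the latter at $p=p_{c}$, which we have not found in the literature. It uses no decoupling, restriction or Kakeya theorem, and it is the same in every dimension.

We quote only textbook facts: the Plancherel, Riesz--Thorin and Schur theorems, Bernstein's inequality, Bessel asymptotics, and basic properties of $H^{1}$ and of Shannon entropy. Of $\Hps$ we use only the definition. For sharpness we use focusing and Knapp examples, as in \cite{GLRS}, but we test them on the spherical means themselves, which removes the need for microlocalization. We do not treat the extensions in \cite{GLRS} to other hypersurfaces and to manifolds.

\subsection{Ideas behind the proofs}

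Each time scale has its own family of wave packets. By Plancherel's theorem, when one passes to a shorter time interval, energy moves only between neighbouring packets. Dually, a weight on spacetime can be pulled back, one scale at a time, to a weight on the initial packets. The problem is to bound this weight in $L^{(n+1)/2}$.

We express its norm through a random path. Let $S_{j,m}$ be the entropy of the path at the $j$-th time scale, when rays are resolved only up to $K^{m}$ times the size of a packet. Since two positions determine a ray, $S_{j+1,m}$ has a lower bound in terms of $\frac12(S_{j,m-1}+S_{j,m+1})$. For a single $m$ this inequality cannot be iterated. After averaging over many $m$ the second differences telescope, and then it can.

Several ingredients are borrowed. Comparing wave packets across scales by local orthogonality is the basis of \cite{Wolff,BD}. The two-point count with exponent $\frac{n+1}{2}$ is that of Drury \cite{Drury} and of Bourgain's bush argument \cite{Bou91}. The passage from norms to entropy is the duality of \cite{CC}. Summing entropy increments over scales is familiar from \cite{HS}, and multiscale analysis of boxes in phase space from \cite{CPZ}. The coupling of neighbouring values of $m$ resembles the system of inequalities in \cite{EMM}.

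\subsection{Organization}

Section \ref{sec:H} contains the definitions and one kernel bound. The entropy argument is in Section \ref{sec:rays}. We prove \eqref{eq:main} in Section \ref{sec:max}, and the converse in Section \ref{sec:sharp}.

\subsection{Notation and terminology}

We write $\wh f(\xi)=\int e^{-ix\cdot\xi}f(x)\ud x$, $\hat\xi=\xi/|\xi|$, $\langle\xi\rangle=(1+|\xi|^{2})^{1/2}$ and $\|\cdot\|_{p}$ for an $L^{p}$ norm. The Fourier multiplier with symbol $\mu$ is $\mu(D)$. The letter $C$ denotes constants that depend only on $n$.

\section{Hardy spaces for Fourier integral operators}\label{sec:H}

Here we recall the spaces, in the form used in \cite{GLRS}, and record the estimates for wave packets and for $\wh\sigma$ that will be needed.

\subsection{Definitions}

Let $\HT^{p}:=L^{p}(\Rn)$ for $1<p<\infty$, and let $\HT^{1}$ be the local Hardy space. One has $\|g\|_{1}\lesssim\|g\|_{\HT^{1}}$, and the two norms are uniformly equivalent for $\wh g$ supported in a dyadic annulus. Fix $q\in C^{\infty}_{c}(\Rn)$ with $q(\xi)=1$ for $|\xi|\leq2$. Also fix smooth real functions $\ph_{\w}$, measurable in $\w\in S^{n-1}$, such that
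\begin{gather}
\ph_{\w}(\xi)=0\quad\text{if }|\xi|<\tfrac14\text{ or }|\hat\xi-\w|>|\xi|^{-1/2},\label{eq:phi1}\\
|(\w\cdot\partial_{\xi})^{l}\partial_{\xi}^{\alpha}\ph_{\w}(\xi)|\lesssim_{\alpha,l}|\xi|^{\frac{n-1}{4}-\frac{|\alpha|}{2}-l},\label{eq:phi2}\\
\int_{S^{n-1}}\ph_{\w}(\xi)^{2}\ud\w=1\quad\text{for }|\xi|\geq1.\label{eq:phi3}
\end{gather}

\begin{definition}\label{def:H}
For $1\leq p<\infty$ and $s\in\R$, a tempered distribution $f$ belongs to $\Hps$ if
\[
\|f\|_{\Hps}:=\|q(D)\langle D\rangle^{s}f\|_{p}+\Big(\int_{S^{n-1}}\|\ph_{\w}(D)\langle D\rangle^{s}f\|_{\HT^{p}}^{p}\ud\w\Big)^{1/p}<\infty.
\]
\end{definition}

Let $\psi_{0}$ be smooth and radially nonincreasing, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. For $\la\geq2$ set
\[
\psi_{\la}(\xi):=\psi_{0}(\xi/\la)-\psi_{0}(2\xi/\la),\qquad \wt\psi_{\la}(\xi):=\psi_{0}(\xi/(2\la))-\psi_{0}(4\xi/\la).
\]
Then $\wt\psi_{\la}=1$ on the support of $\psi_{\la}$. A \emph{$\la$-symbol} is a function $\mu$, supported in $\{\la/4\leq|\xi|\leq4\la\}$, with $|\partial^{\alpha}\mu|\lesssim_{\alpha}\la^{-|\alpha|}$ for all $\alpha$. For such $\mu$, the operator $\mu(D)$ is bounded on every $L^{p}$, uniformly in $\la$.

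\subsection{Results}

The following bound is standard, cf.~\cite{SSS}.

\begin{lemma}\label{lem:kernel}
Let $\mu$ be a $\la$-symbol, $2/\la\leq\tau\leq1$ and $|t|\leq2\tau$. Then the convolution kernel $k$ of $\mu(D)\ph_{\w}(\tau D)e^{-it|D|}$ satisfies, for every $N$,
\begin{equation}\label{eq:kernel}
|k(t\w+z)|\lesssim_{N}\la^{n}(\tau\la)^{-\frac{n-1}{4}}\big(1+\la|z\cdot\w|+(\la/\tau)^{1/2}|z|\big)^{-N}.
\end{equation}
In particular, if $\tau=1$ and $1\leq p\leq\infty$, then
\begin{equation}\label{eq:kernelp}
\|k\|_{p}\lesssim\la^{\frac{n-1}{4}+\frac{n+1}{2p'}}.
\end{equation}
\end{lemma}

\begin{proof}
Substitute $\xi=\la\eta_{1}\w+(\la/\tau)^{1/2}\eta'$, with $\eta'\perp\w$, in the Fourier integral for $k(t\w+z)$. The Jacobian is $\la^{n}(\tau\la)^{-(n-1)/2}$. By \eqref{eq:phi1} and \eqref{eq:phi2}, the amplitude is supported where $|\eta|\lesssim1$ and $\eta_{1}\geq0$, and all its $\eta$-derivatives are $O((\tau\la)^{(n-1)/4})$. On its support,
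\[
t(|\xi|-\xi\cdot\w)=\frac{t}{\tau}\,\frac{|\eta'|^{2}}{|\xi|/\la+\eta_{1}}
\]
has bounded $\eta$-derivatives. Integrate by parts against $e^{iz\cdot\xi}$, and use $(\la/\tau)^{1/2}\leq\la$.
\end{proof}

By the asymptotics of Bessel functions \cite[Chapter VIII]{Stein93}, $\wh\sigma$ is real and
\begin{equation}\label{eq:cos}
\wh\sigma(\xi)=c_{n}|\xi|^{-\frac{n-1}{2}}\cos\big(|\xi|-\tfrac{(n-1)\pi}{4}\big)+O(|\xi|^{-\frac{n+1}{2}})
\end{equation}
as $|\xi|\to\infty$, with $c_{n}>0$. Moreover, for $1\leq t\leq2$,
\begin{equation}\label{eq:bessel}
\wh\sigma(t\xi)\wt\psi_{\la}(\xi)=\la^{-\frac{n-1}{2}}\sum_{\pm}e^{\pm it|\xi|}\mu^{\pm}_{t}(\xi),
\end{equation}
where $\mu_{t}^{\pm}$ and $\partial_{t}\mu_{t}^{\pm}$ are $\la$-symbols, uniformly in $t$.

\section{Weights on light rays}\label{sec:rays}

This section is purely geometric, and its implicit constants depend only on $n$. We first partition the space of light rays into tiles, and then prove the inequality that replaces decoupling.

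\subsection{Definitions}

A \emph{ray} is a point $\ga=(x,\w)$ of $\Gamma:=\Rn\times S^{n-1}$. Its position at time $t$ is $\ga(t):=x+t\w$, and $\mathrm d\ga:=\mathrm dx\ud\w$. Fix integers $M\geq2$ and $K\geq3$, put $J:=M^{2}$, and let $\delta>0$ satisfy
\begin{equation}\label{eq:delta}
\delta K^{J+2M+2}\leq1.
\end{equation}
For $0\leq j\leq J$, let $\Da_{j}$ be the partition of $I_{0}:=[-2,2]$ into $K^{2j}$ equal intervals. An interval $I\in\Da_{j}$ has centre $t_{I}$ and, if $j<J$, it has $K^{2}$ \emph{children} in $\Da_{j+1}$.

With $I\in\Da_{j}$ and an integer $0\leq m\leq M+1$ we associate an angle, a width and a thickness:
\[
a:=\delta K^{m+j},\qquad b:=\delta K^{m-j},\qquad \theta:=\delta^{2}K^{2M+2}.
\]
Note that $\theta$ does not depend on $I$ or $m$, and that $a\leq1$, $ab\leq\theta\leq b$ and $|I|a=4b$. Call $\ga$ and $\wt\ga$ \emph{$(I,m)$-close} if
\begin{equation}\label{eq:close}
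|\w-\wt\w|\lesssim a,\qquad|\ga(t_{I})-\wt\ga(t_{I})|\lesssim b,\qquad|(\ga(t_{I})-\wt\ga(t_{I}))\cdot\w|\lesssim\theta.
\end{equation}
Let $B_{I}(\ga)$ be the set of $\wt\ga$ for which \eqref{eq:close} holds with $m=0$ and with $<$ in place of $\lesssim$.

Since $ab\leq\theta$, the $\w$ in the last condition may be replaced by any direction within $O(a)$ of it. So closeness is symmetric and transitive, up to the constants. Also, \emph{$t_{I}$ may be replaced by any $t\in I$}, because $|I|\,|\w-\wt\w|\lesssim b$ and $|I|\,|(\w-\wt\w)\cdot\w|=\frac12|I|\,|\w-\wt\w|^{2}\lesssim\theta$.

Partition $S^{n-1}$ into the Voronoi cells $\Omega_{\nu}$ of a maximal $a$-separated set of directions $\nu$. For each $\nu$, partition $\Rn$ into translates $P$ of a box with one side of length $\theta$ parallel to $\nu$, and all other sides of length $b$. The sets
\[
\{\ga\mid\w\in\Omega_{\nu},\ \ga(t_{I})\in P\}
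\]
are the \emph{$(I,m)$-tiles}. We regard $I$ as part of the data of a tile. From $ab\leq\theta\leq b$ one reads off the following facts:
\begin{enumerate}
\item[(T1)] Rays in one $(I,m)$-tile are $(I,m)$-close, and a set of mutually $(I,m)$-close rays meets $O(1)$ of these tiles.
\item[(T2)] An $(I,m)$-tile meets at most $K^{C}$ of the $(I,m\pm1)$-tiles.
\item[(T3)] Every $(I,0)$-tile has measure comparable to $\delta^{2(n-1)}\theta$.
\end{enumerate}

\subsection{Results}

A ray \emph{touches} an $(I,m)$-tile if it is $(I,m)$-close to a ray in that tile. The next lemma quantifies how two positions determine a ray.

\begin{lemma}\label{lem:two}
Let $I'$ and $I''$ be children of $I$, and set $\ell:=1+|t_{I'}-t_{I''}|/|I'|$. For $1\leq m\leq M$, let $T'$ be an $(I',m)$-tile and $T''$ an $(I'',m)$-tile.
\begin{enumerate}
\item The rays that touch $T'$ lie in $O(1)$ of the $(I,m+1)$-tiles.
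\item The rays that touch both $T'$ and $T''$ lie in $O((K^{2}/\ell)^{n-1})$ of the $(I,m-1)$-tiles.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(a,b)$ be the angle and width of $(I,m-1)$. Those of $(I',m)$ are then $(K^{2}a,b)$, and those of $(I,m+1)$ are $(K^{2}a,K^{2}b)$. Two rays $\ga,\wt\ga$ that touch $T'$ are $(I',m)$-close. Since $t_{I'}\in I$, they are $(I,m+1)$-close, which proves (1).

If they also touch $T''$, then they are within $O(b)$ of each other at both times $t_{I'}$ and $t_{I''}$. Hence $|t_{I'}-t_{I''}|\,|\w-\wt\w|\lesssim b\eqsim K^{2}|I'|a$. Together with $|\w-\wt\w|\lesssim K^{2}a$, this gives $|\w-\wt\w|\lesssim K^{2}a/\ell$. So the directions of the rays in (2) lie in $O((K^{2}/\ell)^{n-1})$ caps of radius $a$. Two such rays with directions in the same cap are $(I,m-1)$-close, as one sees at time $t_{I'}$. Now apply (T1).
\end{proof}

For a random variable $X$ with finitely many values, $\En(X)$ denotes Shannon entropy, with natural logarithms. We use the chain rule, the fact that conditioning does not increase entropy, and the consequence
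\begin{equation}\label{eq:gibbs}
\En(X)+\E\log\phi(X)\leq\log\sum_{x}\phi(x)\qquad(\phi\geq0)
\end{equation}
of Jensen's inequality. In particular, $\En(X\mid Y)\leq\E\log N(Y)$ if $X$ takes at most $N(Y)$ values given $Y$.

Set $r:=\frac{n+1}{2}$. For $h:\Gamma\to[0,\infty)$, write $[h]_{I}:=\sum_{T}\sup_{T}h^{r}$, where $T$ runs over the $(I,0)$-tiles.

\begin{proposition}\label{prop:weights}
Let $h_{I}:\Gamma\to[0,\infty)$, $I\in\Da_{J}$, be bounded functions. Define $h_{I}$ for the longer intervals recursively, by
\begin{equation}\label{eq:rec}
h_{I}(\ga):=\sum_{I'\text{ child of }I}\ \sup_{B_{I'}(\ga)}h_{I'}.
\end{equation}
Then, for a constant $C_{M}$ that depends only on $n$ and $M$,
\[
[h_{I_{0}}]_{I_{0}}\leq C_{M}K^{(n-1)J+CM}\sum_{I\in\Da_{J}}[h_{I}]_{I}.
\]
\end{proposition}

\begin{proof}
Take finitely many $(I_{0},0)$-tiles on which $h_{I_{0}}$ is not identically zero. In each, select a ray at which $h_{I_{0}}$ is at least half its supremum over the tile. It suffices to bound the sum $Z$ of $h_{I_{0}}^{r}$ over the selected rays.

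\subsubsection{A random path}
We define a finite Markov chain $X_{j}=(I_{j},\ga_{j})$, $0\leq j\leq J$, with $I_{j}\in\Da_{j}$, and we abbreviate $h(X_{j}):=h_{I_{j}}(\ga_{j})$. Let $\ga_{0}$ equal the selected ray $\ga$ with probability $h_{I_{0}}(\ga)^{r}/Z$. Given $X_{j}=(I,\ga)$, fix for each child $I'$ a ray $\ga_{I'}\in B_{I'}(\ga)$ that attains at least half the supremum in \eqref{eq:rec}. Then move to $(I',\ga_{I'})$ with probability proportional to $h_{I'}(\ga_{I'})$. Set
\[
e_{j}:=\En(I_{j+1}\mid X_{j}),\qquad S_{j,m}:=\En\big(\text{the $(I_{j},m)$-tile containing }\ga_{j}\big).
\]

By construction, $\log Z=S_{0,0}+r\,\E\log h(X_{0})$. The transition from $X_{j}$ to $X_{j+1}$ has probability at most $2h(X_{j+1})/h(X_{j})$, so
\[
\E\log h(X_{j})\leq\E\log h(X_{j+1})+e_{j}+\log2.
\]
Finally, $S_{J,0}+r\,\E\log h(X_{J})\leq\log\sum_{I\in\Da_{J}}[h_{I}]_{I}$ by \eqref{eq:gibbs}. Therefore
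\begin{equation}\label{eq:Z}
\log Z\leq\log\sum_{I\in\Da_{J}}[h_{I}]_{I}+S_{0,0}-S_{J,0}+r\sum_{j<J}e_{j}+O(J).
\end{equation}

\subsubsection{One step}
We claim that, for $j<J$ and $1\leq m\leq M$,
\begin{equation}\label{eq:step}
\tfrac12(S_{j,m-1}+S_{j,m+1})+re_{j}\leq S_{j+1,m}+(n-1)\log K+O(1+\log\log K).
\end{equation}
Let $(I',\ga')$ and $(I'',\ga'')$ be two copies of $X_{j+1}$ that are independent given $X_{j}$. Let $T'$ be the $(I',m)$-tile of $\ga'$, $T''$ the $(I'',m)$-tile of $\ga''$, and $T_{\pm}$ the $(I_{j},m\pm1)$-tile of $\ga_{j}$. Then $\ga_{j}$ touches both $T'$ and $T''$.

Since $X_{j}$ determines $T_{-}$, and $(T',T'')$ determines $(I',I'')$,
\begin{align*}
S_{j,m-1}+2e_{j}&=\En(T_{-})+\En(I',I''\mid X_{j})\\
&\leq\En(T_{-},I',I'')\leq\En(T',T'')+\En(T_{-}\mid T',T'').
\end{align*}
By Lemma \ref{lem:two} (1),
\begin{align*}
\En(T',T'')&\leq\En(T_{+})+2\En(T'\mid T_{+})\\
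&=2\En(T',T_{+})-\En(T_{+})\leq2S_{j+1,m}-S_{j,m+1}+O(1).
\end{align*}
By Lemma \ref{lem:two} (2),
\[
\En(T_{-}\mid T',T'')\leq(n-1)(2\log K-\E\log\ell)+O(1).
\]
For each $I'$ one has $\sum_{I''}1/\ell\lesssim\log K$. So \eqref{eq:gibbs}, applied conditionally with $\phi=1/\ell$, yields
\[
e_{j}=\En(I''\mid X_{j},I')\leq\E\log\ell+\log\log K+O(1).
\]
These four inequalities combine to \eqref{eq:step}, because $2+(n-1)=2r$.

\subsubsection{Conclusion of the proof}
Put $\bar S_{j}:=\frac1M\sum_{m=1}^{M}S_{j,m}$. By (T2) one has $|S_{j,m}-S_{j,m+1}|\lesssim\log K$. Hence $|\bar S_{j}-S_{j,0}|\lesssim M\log K$, and
\begin{align*}
\frac1M\sum_{m=1}^{M}\frac{S_{j,m-1}+S_{j,m+1}}{2}-\bar S_{j}
&=\frac{(S_{j,0}-S_{j,1})+(S_{j,M+1}-S_{j,M})}{2M}\\
&=O\Big(\frac{\log K}{M}\Big).
\end{align*}
Average \eqref{eq:step} over $m$ and sum over $j<J=M^{2}$. The terms $\bar S_{j}$ telescope, leaving
\[
S_{0,0}-S_{J,0}+r\sum_{j<J}e_{j}\leq(n-1)J\log K+O(M\log K+J+J\log\log K).
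\]
Insert this into \eqref{eq:Z}, and use that $(C\log K)^{CJ}\leq C_{M}K$.
\end{proof}

\section{Maximal theorems}\label{sec:max}

We now turn Proposition \ref{prop:weights} into an estimate for the wave equation, and then deduce \eqref{eq:main}.

\subsection{The half-wave group}

For $\la\geq2$ and a function $F$ on $\Gamma$, set
\[
E_{\la}F(\cdot,t):=e^{-it|D|}\psi_{\la}(D)\int_{S^{n-1}}\ph_{\w}(D)F(\cdot,\w)\ud\w.
\]

\begin{theorem}\label{thm:smoothing}
For all $1\leq p\leq\infty$ and $\varepsilon>0$,
\[
\|E_{\la}F\|_{L^{p}(\Rn\times I_{0})}\lesssim_{\varepsilon}\la^{d(p)+\varepsilon}\|F\|_{L^{p}(\Gamma)}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:kernelp} and Young's inequality, $E_{\la}$ has norm $O(\la^{(n-1)/4})$ for every $p$. This settles $p=1$ and $p=\infty$. The case $p=2$ follows from Plancherel, Cauchy--Schwarz and \eqref{eq:phi3}. By Riesz--Thorin it remains to treat $p=p_{c}$, for large $\la$ and $F\in L^{2}\cap L^{p}$. Note that $r$ is the dual exponent of $p/2$.

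Fix $M\geq2$, on which implicit constants may now depend, and use the notation of Section \ref{sec:rays} with
\[
K:=\lfloor\la^{1/(2J+4M+8)}\rfloor,\qquad\delta:=K^{2}\la^{-1/2}.
\]
Then \eqref{eq:delta} holds and $\la K^{-2J}\eqsim K^{4M+8}$. Since $K^{M}\leq\la^{1/(2M)}$ and $M$ is arbitrary, it is enough to bound the norm of $E_{\la}$ by $O(K^{CM})$.

\subsubsection{Changing the scale}
For $I\in\Da_{j}$, define $V_{I}:L^{2}(\Rn)\to L^{2}(\Gamma)$ by
\[
V_{I}g(\ga):=\big[\wt\psi_{\la}(D)\ph_{\w}(K^{-2j}D)e^{-it_{I}|D|}g\big](\ga(t_{I})).
\]
By \eqref{eq:phi3}, $V_{I}^{*}V_{I}=\wt\psi_{\la}(D)^{2}$, so $V_{I}$ is a contraction. For a child $I'$ of $I$ put $U_{I'}:=V_{I'}V_{I}^{*}$, and set $G_{I_{0}}:=\psi_{\la}(D)F$, with the multiplier acting in $x$. Then $\|G_{I_{0}}\|_{p}\lesssim\|F\|_{p}$, and for every chain $I_{0}\supset I_{1}\supset\dots\supset I_{J}$ with $I_{j}\in\Da_{j}$,
\begin{equation}\label{eq:chain}
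E_{\la}F(\cdot,t)=e^{-it|D|}V_{I_{0}}^{*}G_{I_{0}}=e^{-it|D|}V_{I_{J}}^{*}U_{I_{J}}\cdots U_{I_{1}}G_{I_{0}}.
\end{equation}

Let $I\in\Da_{j}$ have child $I'$. The kernel of $U_{I'}$ is $U_{I'}(\ga',\ga)=(k'*k)(\ga'(t_{I'})-\ga(t_{I}))$, where $k'$ and $k$ are the kernels of
\[
\wt\psi_{\la}(D)\ph_{\w'}(K^{-2j-2}D)\quad\text{and}\quad\wt\psi_{\la}(D)\ph_{\w}(K^{-2j}D)e^{-i(t_{I'}-t_{I})|D|}.
\]
By \eqref{eq:phi1} it vanishes unless $|\w-\w'|\leq4\la^{-1/2}K^{j+1}$. In that case
\[
\rho(z):=\la|z\cdot\w|+\la^{1/2}K^{j}|z|\lesssim\la|z\cdot\w'|+\la^{1/2}K^{j+1}|z|,
\]
so Lemma \ref{lem:kernel}, applied to both factors, gives
\[
|U_{I'}(\ga',\ga)|\lesssim_{N}\la^{2n}\big(1+\rho(\ga'(t_{I'})-\ga(t_{I'}))\big)^{-N}.
\]
If moreover $\ga'\notin B_{I'}(\ga)$, then the second or third condition in \eqref{eq:close} fails, and the value of $\rho$ here is at least $K$.

Let $\wt U_{I'}$ be the operator whose kernel is that of $U_{I'}$ restricted to $\ga'\in B_{I'}(\ga)$. Recall that $K$ is comparable to a fixed power of $\la$. By Schur's test, on both $L^{2}(\Gamma)$ and $L^{p}(\Gamma)$,
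\begin{equation}\label{eq:tails}
\|U_{I'}\|\lesssim\la^{2n}\quad\text{and}\quad\|U_{I'}-\wt U_{I'}\|\lesssim_{N}\la^{-N}\ \text{ for every }N.
\end{equation}
In particular, $\wt U_{I'}$ has norm at most $2$ on $L^{2}(\Gamma)$. Define recursively $G_{I'}:=\wt U_{I'}G_{I}$.

\subsubsection{The shortest intervals}
Put $w(z):=\la^{n}(1+\la|z|)^{-n-1}$, and let $t\in I\in\Da_{J}$. We apply Lemma \ref{lem:kernel} with $\tau=K^{-2J}$, so that $\tau\la\lesssim K^{CM}$. It shows that
\[
|e^{-it|D|}V_{I}^{*}G(x)|\lesssim K^{CM}\int_{\Gamma}w(x-\ga(t_{I}))|G(\ga)|\ud\ga
\]
for every $G$. By this and \eqref{eq:tails}, replacing the $J$ operators $U$ in \eqref{eq:chain} by $\wt U$ causes an error $O(\|F\|_{p})$ in $L^{p}(\Rn)$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{eq:leaf}
\|E_{\la}F\|_{L^{p}(\Rn\times I_{0})}^{2}\lesssim\|F\|_{p}^{2}+K^{CM}K^{-4J/p}\Big(\sum_{I\in\Da_{J}}\|g_{I}\|_{p/2}^{p/2}\Big)^{2/p},
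\end{equation}
where $g_{I}(x):=\int_{\Gamma}w(x-\ga(t_{I}))|G_{I}(\ga)|^{2}\ud\ga$. By duality there are $v_{I}\geq0$ with $\sum_{I}\|v_{I}\|_{r}^{r}=1$ such that
\begin{equation}\label{eq:dual}
\Big(\sum_{I\in\Da_{J}}\|g_{I}\|_{p/2}^{p/2}\Big)^{2/p}=\sum_{I\in\Da_{J}}\int_{\Gamma}|G_{I}|^{2}h_{I}\ud\ga,\qquad h_{I}(\ga):=(w*v_{I})(\ga(t_{I})).
\end{equation}
These $h_{I}$ are bounded and continuous. On an $(I,0)$-tile, $\ga(t_{I})$ varies by $O(\delta K^{-J})=O(K^{CM}/\la)$. Since $w(z+y)\leq(1+\la|y|)^{n+1}w(z)$, the weight $h_{I}$ varies there by a factor $O(K^{CM})$. So (T3) and Young's inequality give
\begin{equation}\label{eq:leafweights}
\delta^{2(n-1)}\theta\sum_{I\in\Da_{J}}[h_{I}]_{I}\lesssim K^{CM}\sum_{I\in\Da_{J}}\|h_{I}\|_{r}^{r}\lesssim K^{CM}.
\end{equation}

\subsubsection{Conclusion of the proof}
Define the remaining $h_{I}$ by \eqref{eq:rec}. Let $I'$ be a child of $I$, and put $h^{*}_{I'}(\ga):=\sup_{B_{I'}(\ga)}h_{I'}$, a lower semicontinuous function. For $c>0$, the support of the kernel of $\wt U_{I'}$ shows that $G_{I'}=\wt U_{I'}(\mathbf 1_{\{h^{*}_{I'}>c\}}G_{I})$ on the set $\{h_{I'}>c\}$. Thus
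\[
\int_{\{h_{I'}>c\}}|G_{I'}|^{2}\ud\ga\leq4\int_{\{h_{I'}^{*}>c\}}|G_{I}|^{2}\ud\ga.
\]
Integrate in $c$, sum over the children, and iterate:
\[
\sum_{I\in\Da_{J}}\int_{\Gamma}|G_{I}|^{2}h_{I}\ud\ga\leq4^{J}\int_{\Gamma}|G_{I_{0}}|^{2}h_{I_{0}}\ud\ga\lesssim\|F\|_{p}^{2}\|h_{I_{0}}\|_{r}.
\]
By (T3), Proposition \ref{prop:weights} and \eqref{eq:leafweights}, one has $\|h_{I_{0}}\|_{r}\lesssim K^{(n-1)J/r+CM}$. Finally, $(n-1)/r=4/p$, so \eqref{eq:leaf} and \eqref{eq:dual} yield the required bound $O(K^{CM})$.
\end{proof}

\subsection{Spherical means}

What remains is the usual Sobolev embedding in $t$.

\begin{proof}[Proof of \eqref{eq:main}]
Normalize $\|f\|_{\Hps}=1$. Write $f=f_{0}+\sum_{\la}f_{\la}$, where $f_{0}:=\psi_{0}(D)f$ and $f_{\la}:=\psi_{\la}(D)f$ for $\la=2,4,8,\dots$. Then $\|f_{0}\|_{p}\lesssim1$. The kernel of $\A_{t}q(D)$ is $O(\langle x\rangle^{-n-1})$, uniformly in $t\in[1,2]$, so $\|\Ma f_{0}\|_{p}\lesssim1$.

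For $\la\geq2$, \eqref{eq:phi3} gives $e^{-it|D|}f_{\la}=E_{\la}F(\cdot,t)$ with $F(\cdot,\w):=\wt\psi_{\la}(D)\ph_{\w}(D)f$. Here $\|F\|_{p}\lesssim\la^{-s}$, since $\la^{s}\langle\xi\rangle^{-s}\wt\psi_{\la}(\xi)$ is a $\la$-symbol. By \eqref{eq:bessel},
\[
\|\A_{t}f_{\la}\|_{p}+\la^{-1}\|\partial_{t}\A_{t}f_{\la}\|_{p}\lesssim\la^{-\frac{n-1}{2}}\sum_{\pm}\|E_{\la}F(\cdot,\pm t)\|_{p}.
\]
Every $g\in C^{1}[1,2]$ satisfies $\sup|g|^{p}\lesssim\la\int_{1}^{2}(|g|^{p}+|\la^{-1}g'|^{p})\ud t$, by the fundamental theorem of calculus on intervals of length $1/\la$. Hence Theorem \ref{thm:smoothing} gives
\[
\|\Ma f_{\la}\|_{p}\lesssim\la^{\frac1p-\frac{n-1}{2}+d(p)+\varepsilon-s},
\]
which is summable for small $\varepsilon$.

For fixed $t$, the series $\A_{t}f_{0}+\sum_{\la}\A_{t}f_{\la}$ thus converges absolutely in $L^{p}$, and its sum as a distribution is $\A_{t}f$. So $|\A_{t}f|\leq\Ma f_{0}+\sum_{\la}\Ma f_{\la}$ almost everywhere. As $f$ is continuous, the supremum defining $\Ma f$ may be taken over rational $t$, and \eqref{eq:main} follows.
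\end{proof}

\section{Sharpness}\label{sec:sharp}

The converse part of Theorem \ref{thm:main} is contained in the following proposition. Its first bound is the relevant one for $p\geq p_{c}$, and its second for $p\leq2$.

\begin{proposition}
Let $1\leq p<\infty$, and suppose that \eqref{eq:main} holds for all Schwartz functions. Then
\[
s+\tfrac{n-1}{2}\geq\tfrac{n-1}{2}\big(\tfrac12-\tfrac1p\big)\quad\text{and}\quad s+\tfrac{n-1}{2}\geq\tfrac{n-1}{2}\big(\tfrac1p-\tfrac12\big)+\tfrac1p.
\]
\end{proposition}

\begin{proof}
Let $\la$ be large. If $\wh f\in C_{c}^{\infty}$ is supported in the support of $\psi_{\la}$, then the hypothesis implies that
\begin{equation}\label{eq:test}
\|\Ma f\|_{p}\lesssim\la^{s}\Big(\int_{S^{n-1}}\|\ph_{\w}(D)f\|_{p}^{p}\ud\w\Big)^{1/p}.
\end{equation}

First take $\wh f:=\wh\sigma\psi_{\la}$. By \eqref{eq:cos}, $\A_{1}f(0)=(2\pi)^{-n}\int\wh\sigma^{2}\psi_{\la}\gtrsim\la$, so $\|\Ma f\|_{p}\geq\|\A_{1}f\|_{p}\gtrsim\la^{1-n/p}$ by Bernstein's inequality. On the other hand, \eqref{eq:bessel} and \eqref{eq:kernelp} give $\|\ph_{\w}(D)f\|_{p}\lesssim\la^{-\frac{n-1}{4}+\frac{n+1}{2p'}}$. Letting $\la\to\infty$ in \eqref{eq:test}, we get
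\[
1-\tfrac np\leq s-\tfrac{n-1}{4}+\tfrac{n+1}{2p'},
\]
which is the first bound.

Next, by \eqref{eq:phi3} there is a $\nu\in S^{n-1}$ with $\int\psi_{\la}^{2}\ph_{\nu}^{2}\gtrsim\la^{n}$. Take $\wh f:=\psi_{\la}\ph_{\nu}$. By \eqref{eq:cos} and Plancherel,
\[
\la\lesssim\int_{1}^{2}\|\A_{t}f\|_{2}^{2}\ud t\leq\|\Ma f\|_{p}\Big\|\int_{1}^{2}|\A_{t}f|\ud t\Big\|_{p'}.
\]
Let $x^{\perp}$ be the component of $x$ orthogonal to $\nu$. By \eqref{eq:bessel} and \eqref{eq:kernel},
\[
|\A_{t}f(x)|\lesssim\la^{1+\frac{n-1}{4}}\big(1+|x\cdot\nu|+\la^{1/2}|x^{\perp}|\big)^{-n-1}\sum_{\pm}(1+\la|x\cdot\nu\pm t|)^{-2}.
\]
So the $L^{p'}$ norm above is $O(\la^{\frac{n-1}{4}-\frac{n-1}{2p'}})$, and $\|\Ma f\|_{p}\gtrsim\la^{1-\frac{n-1}{4}+\frac{n-1}{2p'}}$. On the other hand, $\ph_{\w}(D)f=0$ unless $|\w-\nu|\leq3\la^{-1/2}$, and two applications of \eqref{eq:kernelp} give
\[
\|\ph_{\w}(D)f\|_{p}\lesssim\la^{\frac{n-1}{4}}\|f\|_{p}\lesssim\la^{\frac{n-1}{2}+\frac{n+1}{2p'}}.
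\]
Now \eqref{eq:test} yields
\[
1-\tfrac{n-1}{4}+\tfrac{n-1}{2p'}\leq s+\tfrac{n-1}{2}+\tfrac{n+1}{2p'}-\tfrac{n-1}{2p},
\]
which is the second bound.
\end{proof}

\begin{remark}\label{rem:wave}
The same arguments prove \cite[Theorem 1.2]{GLRS}, the analogue of Theorem \ref{thm:main} for $\sup_{0\leq t\leq1}|e^{it|D|}f|$ with threshold $d(p)+\frac1p$. One replaces \eqref{eq:bessel} by the single term $e^{it|\xi|}\wt\psi_{\la}(\xi)$. For the low frequencies, expand $e^{it|D|}f_{0}$ in powers of $|D|q(D)$, whose kernel is integrable. The dyadic series then converges in $L^{p}(\Rn;C[0,1])$, which also gives the almost everywhere convergence as $t\to0$. In the first example above one takes $\wh f=\psi_{\la}$ and $t=0$, and in the second the same $f$ as before.
\end{remark}

\end{document}
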